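\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\one}{\mathbf{1}}
\newcommand{\gfe}{\gamma^{\mathrm{FE}}}
\newcommand{\gp}{\gamma^{\mathrm{P}}}
\newcommand{\hfe}{\hat\gamma^{\mathrm{FE}}}
\newcommand{\hc}{\hat\gamma^{\mathrm{C}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{Fixed Effects $<$ Truth $\leq$ Pooled:\\ The Nickell Bias in Dynamic Discrete Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nickell (1981) proved that estimating individual effects in a short linear panel understates persistence. Heckman (1981a) saw the same pattern in simulations of a binary choice panel, but the evidence for discrete choice has since rested on simulations and large-$T$ approximations. We determine the sign of this bias in logit models without time-varying covariates, for every panel length $T\ge3$ and every distribution of the individual effects and initial conditions. In the binary logit, fixed effects maximum likelihood understates state dependence by more than $\log\{T/(T-1)\}$, and this bound is sharp up to $O(T^{-2})$. In the multinomial logit with nonnegative switching costs, the bias is also downward. Under stationarity the pooled estimand errs in the other direction, so the two bracket the truth. The downward sign is not universal: the fixed effects probit can overstate state dependence without bound, and one covariate can make the fixed effects logit double it.

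\medskip\noindent
{\bf Keywords:} bracketing, dynamic logit, fixed effects, incidental parameters, state dependence.
\end{abstract}

\section{Introduction}\label{sec:intro}

Separating state dependence from unobserved heterogeneity is a central task in the analysis of discrete panel data (Heckman, 1981b). Two simple estimators are always available. The pooled (P) estimator ignores the heterogeneity. The fixed effects (FE) estimator fits separate intercepts for each unit by maximum likelihood. Both are inconsistent when the number $T$ of periods is fixed.

Their errors follow a familiar pattern. Heckman (1981a) reported that the FE probit underestimates the coefficient on the lagged outcome, and later simulations of logit and probit models found the same (e.g., Carro, 2007). The pooled estimator tends to overestimate it (e.g., Honor\'e and Weidner, 2025). In the linear autoregression this pattern is a theorem (Nickell, 1981), and it is routinely used to bracket the true coefficient (Bond, 2002).

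For discrete choice, the sign of the FE bias is not evident, because two forces compete. Feedback from today's shock to tomorrow's regressor pushes the estimate down, as in the linear model. Estimating the intercepts of a nonlinear model also inflates slopes, by a factor of two in the two-period static logit (Andersen, 1973; Abrevaya, 1997). When state dependence is positive, the second force pushes the estimate up.

We show that the first force always prevails in the dynamic logit. Let $\gamma$ be the true coefficient, and let $\gfe$ and $\gp$ be the probability limits of the two estimators. In the binary model,
\begin{equation}\label{eq:headline}
\gfe+\log\frac{T}{T-1}\;<\;\gamma\;\le\;\gp .
\end{equation}
The first inequality places no restriction on $\gamma$, the individual effects, or the initial conditions. The second requires stationarity. With any number of alternatives and $\gamma\ge0$, we obtain $\gfe<\gamma\le\gp$ under the same conditions. The sign of the FE bias has an exact finite-sample counterpart, which orders the FE and conditional maximum likelihood (C) estimates.

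We also show that the second force can prevail. It does so in the probit for every $\gamma>0$ and every $T\ge3$, under a suitable distribution of the effects and initial conditions. It can also do so in the logit once a time-varying covariate is added. Thus the pattern seen in simulations is a theorem for the pure dynamic logit, but it is false as a general rule.

\section{Relation to the Literature}\label{sec:lit}

First, this paper relates to the literature on the incidental parameter bias in dynamic nonlinear panels. Carro (2007), Fern\'andez-Val (2009), Hahn and Kuersteiner (2011), and Dhaene and Jochmans (2015) derive or remove the leading term of the bias as $T\to\infty$. These expansions allow for covariates, but they do not determine the sign at a given $T$. The closest exact analysis is that of Browning and Carro (2010), who study the small-sample bias of unit-by-unit estimators in a two-state Markov chain. Miller and Sanjurjo (2018) sign a related bias for independent trials. We are not aware of an earlier result that signs the bias of the FE estimator of a common state dependence coefficient for all $T$, even in the binary logit.

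Second, we use the conditional likelihood of Cox (1958) and Chamberlain (1985), extended to multinomial choice by Magnac (2000) and to forward-looking agents by Aguirregabiria, Gu, and Luo (2021). Honor\'e and Weidner (2025) and Dano, Honor\'e, and Weidner (2026) construct moment conditions for models with covariates. That literature supplies consistent estimators. We use one of them as the benchmark against which the FE estimator is ordered.

Finally, our proofs borrow two classical devices. The binary case uses moment identities for the noncentral hypergeometric law, of the kind found in Harkness (1965) and Mantel and Hankey (1975). The multinomial case counts words by integrating a product of Laguerre polynomials, a method due to Even and Gillis (1976) and Gessel (1989); see also Taylor (2014). We combine this representation with Chebyshev's association inequality. That pooling creates spurious state dependence is well understood (Heckman, 1981b), and the upper half of the bracket is the easier one.

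\section{The Setup and Definitions}\label{sec:setup}

A unit chooses among $J\ge2$ alternatives in periods $t=0,\dots,T$, where $T\ge3$. Let $w=(w_j)$ be a known, nonzero vector of nonnegative weights. Define
\[
A_{kj}(g)=\exp\big(g\,w_j\one\{k=j\}\big),\qquad
p_{kj}(\eta,g)=\frac{e^{\eta_j}A_{kj}(g)}{\sum_l e^{\eta_l}A_{kl}(g)} .
\]

\begin{assumption}\label{a:model}
Units are independent and identically distributed. Given $Y_0$ and the individual effect $\alpha\in\mathbb R^J$, the choices $Y_1,\dots,Y_T$ follow a Markov chain with transition probabilities $p_{kj}(\alpha,\gamma)$.
\end{assumption}

The joint distribution of $(\alpha,Y_0)$ is unrestricted. The case $J=2$, $w=(0,1)$ is the dynamic binary logit, and the case $w=(1,\dots,1)$ is the multinomial logit with switching cost $\gamma$. Forward-looking agents are covered, because their continuation value depends only on the current choice and is absorbed by $\alpha$ (Aguirregabiria, Gu, and Luo, 2021). For the pooled estimand only, we also use
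\[
\text{Condition S:}\quad\text{given $\alpha$, the initial choice $Y_0$ has the stationary distribution of the chain.}
\]

\subsection{Transition Tables}

Let $N_{kj}$ count a unit's transitions from $k$ to $j$. A \emph{table} is a nonzero, nonnegative $J\times J$ matrix $M$. Its \emph{margins} are its row sums $M_{k+}$ and column sums $M_{+j}$. Define
\[
R(M)=\sum_jw_jM_{jj},\qquad L(g;M)=\sup_{\eta\in\mathbb R^J}\sum_{k,j}M_{kj}\log p_{kj}(\eta,g).
\]

\begin{lemma}\label{l:profile}
The function $L(\cdot\,;M)$ is nonpositive, concave, and real analytic, and $L(g;M)-gR(M)$ depends on $M$ only through its margins. Moreover,
\[
L'(g;M)=R(M)-R(\widehat M(g)),
\]
where the fitted table $\widehat M(g)$ is determined by $g$ and the margins of $M$, has these same margins, and has entries of the form $u_kv_jA_{kj}(g)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:profile}]
The maximand equals
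\[
gR(M)+\sum_jM_{+j}\eta_j-\sum_kM_{k+}\log\sum_je^{\eta_j}A_{kj}(g),
\]
which is concave in $(\eta,g)$. Send $\eta_j\to-\infty$ whenever $M_{+j}=0$, and normalize one remaining coordinate to zero. In the other coordinates, the maximand has a negative definite Hessian and tends to $-\infty$ at infinity. Hence its maximizer $\hat\eta(g)$ is unique and analytic in $g$. The first-order conditions say that $\widehat M_{kj}=M_{k+}p_{kj}(\hat\eta,g)$ has the column sums of $M$. The envelope theorem gives the derivative.
\end{proof}

\subsection{The FE, C, and P Estimators}

The \emph{class} of a path $(y_0,\dots,y_T)$ consists of the paths obtained by reordering $y_1,\dots,y_{T-1}$. All paths in a class have the same margins. Hence, given $\alpha$ and the class, the probability of a path is proportional to $e^{\gamma R(N)}$. Let $\bar N(g)$ be the mean of $N$ under the law on the class proportional to $e^{gR(N)}$. The conditional score of a unit is then $R(N)-R(\bar N(g))$, and
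\begin{equation}\label{eq:scores}
L'(g;N)=\underbrace{R(N)-R(\bar N(g))}_{\text{conditional score}}\;+\;R(\bar N(g))-R(\widehat N(g)).
\end{equation}

The FE estimator $\hfe$ maximizes $\sum_iL(g;N_i)$, the C estimator $\hc$ maximizes the conditional likelihood, and the P estimator maximizes $L(g;\sum_iN_i)$. By the standard argument for concave criteria, their limits as the number of units grows are
\[
\gfe=\argmax_gE[L(g;N)],\qquad \gamma,\qquad\text{and}\qquad\gp=\argmax_gL(g;E[N]).
\]

These maximizers exist and are unique. To see this, call a class \emph{informative} if $R$ is not constant on it. Given $y_0$, choose $j\ne y_0$ with $w_{y_0}+w_j>0$. The class containing $(y_0,y_0,j,j,\dots,j)$ and $(y_0,j,y_0,j,\dots,j)$ is informative, and all its paths have positive probability. For two paths in the same class, Lemma \ref{l:profile} gives
\begin{equation}\label{eq:coercive}
L(g;N)\le g\,\{R(N)-R(N')\}.
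\end{equation}
Thus $E[L(g;N)]$ tends to $-\infty$ as $|g|\to\infty$, and so does the smaller function $L(g;E[N])$. A concave analytic function with this property has a unique maximizer.

We say that $\hc$ \emph{exists} if the conditional likelihood has a unique maximizer. In that case $\sum_iR(N_i)$ lies strictly between its smallest and largest values given the classes. Some observed class is then informative, and \eqref{eq:coercive} shows that $\hfe$ also exists and is unique.

\section{The Bracketing in Binary Choice}\label{sec:binary}

Let $J=2$ and $w=(0,1)$. With a scalar $\alpha$ and the logistic function $\Lambda$, the model is $P(Y_t=1\mid Y_{t-1},\alpha)=\Lambda(\alpha+\gamma Y_{t-1})$. Write $(a,b,c,d)=(N_{00},N_{01},N_{10},N_{11})$ and $\Psi=e^g$. Bars and hats refer to $\bar N(g)$ and $\widehat N(g)$. Among tables with given margins, $ad-\Psi bc$ is strictly increasing in $d$ and vanishes at the fitted table. Therefore
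\begin{equation}\label{eq:sign}
d-\hat d\ \text{ has the sign of }\ ad-\Psi bc .
\end{equation}

Exchanging the labels $0$ and $1$ maps the model to itself with the same $\gamma$, so it suffices to study paths with $y_0=0$. Let $s$ and $z=T-s$ count the ones and zeros among $y_1,\dots,y_T$. If $s\in\{0,T\}$, the margins determine the table and the score is zero. For each $1\le s\le T-1$ there are two classes. We call the class \emph{open} if $y_T=1$ and \emph{closed} if $y_T=0$. Counting runs shows that the number of paths with $c=k$ is
\begin{equation}\label{eq:counts}
\binom zk\binom{s-1}{k}\ \text{ in the open class},\qquad
\binom zk\binom{s-1}{k-1}\ \text{ in the closed class}.
\end{equation}
In both classes, $a=z-c$, $b=c+y_T$, and $d=s-y_T-c$.

\begin{lemma}\label{l:var}
Let $P(X=k)\propto\binom nk\phi_k$ for $0\le k\le n$, where $n\ge1$, $\phi_0>0$, and $(\phi_k)$ is nonnegative and log-concave without internal zeros. Then $\Var(X)\le E[X](1-E[X]/n)$.
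\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:var}]
The ratio $h(k)=\phi_{k+1}/\phi_k$ is nonincreasing on the support, and $(k+1)P(X=k+1)=(n-k)h(k)P(X=k)$. Hence $E[X]=E[(n-X)h(X)]$ and $E[X(X-1)]=E[(n-X)h(X)X]$. Chebyshev's association inequality under the law proportional to $(n-k)P(X=k)$ gives
\[
E[X(X-1)]\,E[n-X]\le E[X]\,E[X(n-X)],
\]
which rearranges to the claim.
\end{proof}

\begin{lemma}\label{l:binary}
For every $\Psi>0$,
\begin{align}
\bar a\bar d&\le\Psi\bar c\,\{\bar c+(1-1/\Psi)^+\}&&\text{in an open class},\label{eq:open}\\
\bar a\bar d&\le(1-1/s)\,\Psi\bar b\bar c&&\text{in a closed class}.\label{eq:closed}
\end{align}
In particular, $\bar a\bar d\le\Psi\bar b\bar c$ in every class, with strict inequality in an informative class.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:binary}]
The law of $c$ is proportional to \eqref{eq:counts} times $\Psi^{-k}$. The ratios of its consecutive terms give $E[ad]=\Psi E[c(c-1+y_T)]$. With $V=\Var(c)$, this reads
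\[
\bar a\bar d=\Psi\bar c(\bar c-1+y_T)+(\Psi-1)V .
\]
In an open class, Lemma \ref{l:var} gives $V\le\bar c$, and \eqref{eq:open} follows. In a closed class with $s=1$, we have $d=0$. In a closed class with $s\ge2$, apply Lemma \ref{l:var} to $c-1$ with $n=s-1$ to get
\[
\bar a\bar d\le\Psi\{\bar c(\bar c-1)+V\}\le\Psi\Big\{\bar c^2-1-\frac{(\bar c-1)^2}{s-1}\Big\}\le\Psi\bar c^2\Big(1-\frac1s\Big),
\]
where the last step is the Cauchy--Schwarz inequality. The final claim follows because $\bar b=\bar c+y_T$, and $\bar c>0$ in an informative class.
\end{proof}

\begin{theorem}\label{t:binary}
Suppose that Assumption \ref{a:model} holds with $J=2$ and $w=(0,1)$, and let $\gamma\in\mathbb R$.
\begin{enumerate}[(i)]
\item In every sample in which $\hc$ exists, $\hfe<\hc$.
\item For every distribution of $(\alpha,Y_0)$, we have $\gamma-\gfe>\log\{T/(T-1)\}$.
\item The infimum of $\gamma-\gfe$ over $\gamma$ and the distribution of $(\alpha,Y_0)$ is at most $\log\{(T-1)/(T-2)\}$.
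\item Under Condition S, $\gamma\le\gp$, with equality only if $\alpha$ is degenerate.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:binary}]
First, Lemma \ref{l:binary} and \eqref{eq:sign} give $\bar d\le\hat d$ for every $g$, strictly in informative classes. By \eqref{eq:scores}, the FE score of the sample is negative at $\hc$. Concavity yields (i).

Second, the conditional score has mean zero at $\gamma$, so the same argument gives $\gfe<\gamma$. The explicit gap in (ii) requires pooling each open class with a closed one. This calculation and the proof of (iii) are in Appendix \ref{sec:appendix}.

Finally, under Condition S, the pairs $(Y_{t-1},Y_t)=(0,1)$ and $(1,0)$ have a common probability $\omega$ given $\alpha$. The pairs $(0,0)$ and $(1,1)$ have probabilities $\omega e^{-\alpha}$ and $\omega e^{\alpha+\gamma}$. By the Cauchy--Schwarz inequality, $E[a]E[d]\ge e^\gamma E[b]E[c]$, strictly unless $\alpha$ is degenerate. Applying \eqref{eq:sign} to the table $E[N]$ shows that $L'(\gamma;E[N])\ge0$, with the same strictness. This proves (iv).
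\end{proof}

Parts (ii) and (iv) give the bracket \eqref{eq:headline}. Parts (ii) and (iii) show that the smallest possible size of the FE bias is $1/T+O(T^{-2})$. In particular, no pattern of heterogeneity or initial conditions makes the two competing forces cancel.

\section{Extension to Multinomial Choice}\label{sec:general}

With $J\ge3$, a table with given margins has more than one free entry, and \eqref{eq:sign} is no longer available. We replace it with a comparison that uses one inequality for each alternative.

\subsection{Deflated Tables}

Fix $g\ge0$ and let $\theta_j=e^{gw_j}-1\ge0$. For a table $M$, define the \emph{deflated table} $M^\circ_{kj}=M_{kj}/A_{kj}(g)$. Let $\rho_j$, $\kappa_j$, and $\tau$ be its row sums, column sums, and total, and set
\[
\Delta_j(M)=\tau M^\circ_{jj}-\rho_j\kappa_j .
\]
Thus $\Delta_j$ measures the persistence in state $j$ that remains after deflation.

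\begin{lemma}\label{l:compare}
If $\Delta_j(M)\le0$ for all $j$, then $M_{jj}\le\widehat M_{jj}(g)$ for all $j$, strictly whenever $\Delta_j(M)<0$. The same statement holds with all the inequalities reversed.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:compare}]
Write $r_j=M_{j+}$ and $c_j=M_{+j}$, so that $\rho_j=r_j-\theta_jM^\circ_{jj}$ and $\kappa_j=c_j-\theta_jM^\circ_{jj}$. For $t>0$, the function
\[
x\mapsto tx-(r_j-\theta_jx)(c_j-\theta_jx)
\]
is strictly increasing on $\{x\ge0:\theta_jx\le\min(r_j,c_j)\}$. It has a unique zero $x_j(t)$ there, which is nonincreasing in $t$. Hence $\Delta_j(M)$ has the sign of $M^\circ_{jj}-x_j(\tau)$. The equation defining $x_j(t)$ gives
\[
H(t):=\sum_j\frac{r_j-\theta_jx_j(t)}{t}=\sum_j\frac{r_j}{t+\theta_j\{c_j-\theta_jx_j(t)\}},
\]
so $H$ is strictly decreasing.

Let $\hat\tau$ be the total of $\widehat M^\circ$. This table has rank one by Lemma \ref{l:profile}, so $\widehat M^\circ_{jj}=x_j(\hat\tau)$ for all $j$, and $H(\hat\tau)=1$. If $\Delta_j(M)\le0$ for all $j$, then $M^\circ_{jj}\le x_j(\tau)$ for all $j$, and hence $1=\sum_j\rho_j/\tau\ge H(\tau)$. It follows that $\tau\ge\hat\tau$ and
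\[
M^\circ_{jj}\le x_j(\tau)\le x_j(\hat\tau)=\widehat M^\circ_{jj},
\]
where the first inequality is strict if $\Delta_j(M)<0$. Reversing the inequalities proves the other statement.
\end{proof}

\subsection{Negative Association within a Class}

The next lemma is the main step. It expresses $\Delta_j(\bar N)$ through the covariance of two decreasing functions of one scalar variable.

\begin{lemma}\label{l:laguerre}
For $g\ge0$ and every class, $\Delta_j(\bar N(g))\le0$ for all $j$. The inequality is strict if $N_{jj}$ is not constant on the class.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:laguerre}]
The claim is trivial for the class of a constant path, so consider any other class. Let $n_j$ count the occurrences of $j$ among $y_1,\dots,y_{T-1}$, and let $\nu_j=\one\{y_0=j\}+\one\{y_T=j\}$.

First, we decompose the path into blocks. Give distinct labels to its $T-1$ interior entries. An ordering of these entries has weight $\prod_{t=1}^T(1+\theta_{y_t}\one\{y_{t-1}=y_t\})$. Expand this product by marking each of the $T$ links as \emph{loose}, with weight $1$, or \emph{tied}, with weight $\theta_j$. A tie is allowed only between two entries in the same state $j$. Under the law proportional to these weights, $\bar N^\circ_{kj}$ is the expected number of loose links from $k$ to $j$.

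The loose links cut the path into a first block, a last block, and $K\ge0$ inner blocks. The first and last blocks are distinct because the path is not constant. Let $K_j$ count the inner blocks in state $j$, and put $k_j=E[K_j]$. For the table $\bar N$ we then have
\begin{equation}\label{eq:margins}
\tau=1+\sum_lk_l,\qquad\rho_j=k_j+\one\{y_0=j\},\qquad\kappa_j=k_j+\one\{y_T=j\}.
\end{equation}

To form the blocks in state $j$, arrange its $n_j$ entries in a row. Cut the row into $\nu_j$ possibly empty pieces attached to the endpoints and $k$ nonempty pieces whose order is ignored. This creates $n_j-k$ ties. The generating function of the weights is therefore
\[
q_j(u)=n_j!\sum_{k=0}^{n_j}\binom{n_j+\nu_j-1}{n_j-k}\theta_j^{\,n_j-k}\frac{u^k}{k!},
\]
with $q_j=1$ if $n_j=0$. If $\theta_j=0$, then $q_j(u)=u^{n_j}$. Otherwise $q_j(u)$ is a positive multiple of $\mathcal L^{(\nu_j-1)}_{n_j}(-u/\theta_j)$, where $\mathcal L_n^{(\beta)}$ is the Laguerre polynomial. The zeros of $\mathcal L_n^{(\beta)}$ are real and positive for $\beta>-1$, and $\mathcal L_n^{(-1)}(x)=-x\mathcal L_{n-1}^{(1)}(x)/n$ for $n\ge1$ (Szeg\H{o}, 1975, Theorem 3.3.1 and Section 5.2). Hence all zeros of $q_j$ are real and nonpositive.

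Second, we represent $\bar N^\circ_{jj}$ by an integral. Given the blocks, all $K!$ orders of the inner blocks have the same weight. Since $K!=\int_0^\infty u^Ke^{-u}du$, the total weight is $Z=\int_0^\infty e^{-u}\prod_lq_l(u)\,du$. In the same way,
\[
f(u)=\frac{ue^{-u}\prod_lq_l(u)}{\tau Z}
\]
is a probability density on $(0,\infty)$. With $h_j=q_j'/q_j$, it satisfies
\begin{equation}\label{eq:means}
\tau E_f[h_j]=k_j\qquad\text{and}\qquad\tau E_f[1/u]=1.
\end{equation}

Given blocks with $K\ge1$, any two inner blocks are adjacent in a specified order with probability $1/K$. Each inner block comes first among the inner blocks with probability $1/K$, and comes last with probability $1/K$. The expected number of loose links from $j$ to $j$ is thus $K_j(K_j-1+\nu_j)/K$. If $K=0$, there is no such link, because the path is not constant. Set $Q_j=\prod_{l\ne j}q_l$ and $P_j=u^{1-\nu_j}Q_j$. Using the integral for $(K-1)!$, we obtain
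\[
Z\bar N^\circ_{jj}=\int_0^\infty e^{-u}Q_j\,(uq_j''+\nu_jq_j')\,du=\int_0^\infty e^{-u}P_j\,(u^{\nu_j}q_j')'\,du .
\]
Integrate by parts. The boundary term $ue^{-u}Q_jq_j'$ vanishes at both ends, so
\begin{equation}\label{eq:diag}
\bar N^\circ_{jj}=\tau E_f[h_j(1-\zeta_j)],\qquad\text{where }\ \zeta_j=\frac{P_j'}{P_j}=\sum_{l\ne j}h_l+\frac{1-\nu_j}{u}.
\end{equation}
By \eqref{eq:margins} and \eqref{eq:means}, $\tau E_f[1-\zeta_j]=k_j+\nu_j$. Combining this with \eqref{eq:margins}--\eqref{eq:diag} gives
\begin{equation}\label{eq:cov}
\Delta_j(\bar N)=-\tau^2\Cov_f(h_j,\zeta_j)-\one\{y_0=y_T=j\}.
\end{equation}

Finally, we sign the covariance. The function $P_j$ is a polynomial whose zeros are real and nonpositive. This is clear if $\nu_j\le1$. If $\nu_j=2$, some $l\neq j$ has $n_l\ge1$ and $\nu_l=0$, so that $u$ divides $q_l$. The logarithmic derivative of such a polynomial is a sum of terms $1/(u+x)$ with $x\ge0$. Hence $h_j$ and $\zeta_j$ are nonincreasing, and their covariance is nonnegative by Chebyshev's association inequality.

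If $N_{jj}$ is not constant on the class, then $n_j\ge1$ and $n_l\ge1$ for some $l\ne j$. When $\nu_j\le1$, both $h_j$ and $\zeta_j$ are then strictly decreasing, and the covariance is positive. When $\nu_j=2$, the indicator in \eqref{eq:cov} equals one. In either case $\Delta_j(\bar N)<0$.
\end{proof}

\subsection{The General Bracketing Result}

\begin{theorem}\label{t:general}
Suppose that Assumption \ref{a:model} holds, with any $J\ge2$.
\begin{enumerate}[(i)]
\item In every sample in which $\hc$ exists, $\hfe<\max\{\hc,0\}$.
\item For every distribution of $(\alpha,Y_0)$, we have $\gfe<\max\{\gamma,0\}$.
\item If $\gamma\ge0$ and Condition S holds, then
\[
\gfe<\gamma\le\gp .
\]
The second inequality is strict if $e^{\alpha_j}/\sum_le^{\alpha_l}$ is nondegenerate for some $j$ with $w_j>0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:general}]
First, Lemmas \ref{l:compare} and \ref{l:laguerre} give $R(\bar N(g))\le R(\widehat N(g))$ for $g\ge0$. The inequality is strict in an informative class, since $N_{jj}$ then varies for some $j$ with $w_j>0$. The conditional score of the sample is nonpositive at $g=\max\{\hc,0\}$. By \eqref{eq:scores}, the FE score is negative there, and concavity yields (i). Taking expectations in \eqref{eq:scores} at $g=\max\{\gamma,0\}$ yields (ii) in the same way.

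Second, let $u_j=e^{\alpha_j}/\{\sum_{k,l}e^{\alpha_k+\alpha_l}A_{kl}(\gamma)\}^{1/2}$ and $U=\sum_ju_j$. The matrix $(u_ku_jA_{kj}(\gamma))$ is symmetric, sums to one, and has rows proportional to those of $(p_{kj}(\alpha,\gamma))$. It is therefore the law of $(Y_{t-1},Y_t)$ given $\alpha$ under Condition S. At $g=\gamma$, the deflated version of $E[N]$ has entries $T\,E[u_ku_j]$, and so
\[
\Delta_j(E[N])=T^2\big\{E[U^2]\,E[u_j^2]-(E[Uu_j])^2\big\}\ge0
\]
by the Cauchy--Schwarz inequality. This inequality is strict unless $u_j/U$ is degenerate. Lemmas \ref{l:profile} and \ref{l:compare} now give $L'(\gamma;E[N])\ge0$, strictly under the stated condition. This proves (iii).
\end{proof}

The two halves of the bracket come from the same comparison. Conditioning on a class makes the deflated table negatively associated, while mixing over units makes it positively associated. In an application with switching costs, the FE estimate is therefore conservative and the pooled estimate is optimistic.

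\section{Other Links and Covariates}\label{sec:limits}

This section examines how far the bracket extends beyond the pure dynamic logit.

\subsection{Other Links}

Consider the binary Markov model $P(Y_t=1\mid Y_{t-1},\alpha)=F(\alpha+\gamma Y_{t-1})$, where $F$ has a positive, continuously differentiable, log-concave density $F'$ on $\mathbb R$. Then $F$ and $\bar F=1-F$ are log-concave and have exponentially bounded tails. Define $L$ and the estimands as before, using the correct link $F$.

The function $E[L(g;N)]$ is concave. It tends to $-\infty$ as $g\to\infty$ because of the paths with $b,c\ge1$, and as $g\to-\infty$ because of those with $a,d\ge1$. We let $\gfe$ denote any of its maximizers.

\begin{proposition}\label{p:link}
The following statements hold for every $T\ge3$.
\begin{enumerate}[(i)]
\item If $\gamma\le0$, then $\gfe<0$ for every distribution of $(\alpha,Y_0)$.
\item Under Condition S, $\gamma\le\gp$.
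\item Suppose that $F'(x)/\bar F(x)\to\infty$ as $x\to\infty$, as for the probit and complementary log-log links. Fix $\gamma>0$, and let all units have $Y_0=0$ and the same effect $\alpha$. Then $\gfe\to\infty$ as $\alpha\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:link}]
First, if $b+d\in\{0,T\}$, then $L(\cdot\,;N)\equiv0$. Otherwise, the envelope theorem gives
\[
L'(0;N)=\frac{F'(\hat\eta)}{F(\hat\eta)\bar F(\hat\eta)}\cdot\frac{ad-bc}{T},\qquad\text{where }F(\hat\eta)=\frac{b+d}{T}.
\]
Within a class, the first factor is constant and $ad-bc$ is affine in $d$. Given $\alpha$, the law on the class is proportional to $\Psi^d$, where
\[
\Psi=\frac{F(\alpha+\gamma)\bar F(\alpha)}{\bar F(\alpha+\gamma)F(\alpha)}\le1 .
\]
Lemma \ref{l:binary} gives $\bar a\bar d\le\bar b\bar c$, strictly in informative classes. Hence $E[L'(0;N)]<0$, which proves (i).

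Second, under Condition S, the two kinds of switch have a common probability $\omega\le\min\{F(\alpha),\bar F(\alpha+\gamma)\}$ given $\alpha$. Let $E_\omega$ denote expectation with weights proportional to $\omega$. The mean $\alpha_*=E_\omega[\alpha]$ is finite by the tail bounds. The pooled fit $(\eta^{\rm P},\gp)$ matches both transition frequencies, so
\[
\frac{\bar F}{F}(\eta^{\rm P})=E_\omega\Big[\frac{\bar F}{F}(\alpha)\Big],\qquad
\frac{F}{\bar F}(\eta^{\rm P}+\gp)=E_\omega\Big[\frac{F}{\bar F}(\alpha+\gamma)\Big].
\]
By log-concavity, $\bar F/F$ is convex and decreasing, and $F/\bar F$ is convex and increasing. Jensen's inequality gives $\eta^{\rm P}\le\alpha_*$ and $\eta^{\rm P}+\gp\ge\alpha_*+\gamma$, which proves (ii).

Finally, the hypothesis of (iii) implies $\bar F(\alpha+\gamma)=o(\bar F(\alpha))$. The path $(0,1,\dots,1)$ has $L\equiv0$, and the path $(0,0,1,\dots,1)$ has probability $\bar F(\alpha)\{1+o(1)\}$. Every other path has $Y_1=Y_2=0$ or a transition from $1$ to $0$. These paths have total probability at most $\bar F(\alpha)^2+T\bar F(\alpha+\gamma)=o(\bar F(\alpha))$. Therefore, for each $g$,
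\[
\frac{E[L(g;N)]}{\bar F(\alpha)}\to\max_\eta\big\{\log\bar F(\eta)+\log F(\eta)+(T-2)\log F(\eta+g)\big\}.
\]
The limit is strictly increasing in $g$. For any $B$, we thus have $E[L(B+1;N)]>E[L(B;N)]$ for all large $\alpha$, and concavity gives $\gfe>B$.
\end{proof}

Thus, for every link in this family, $\gfe\ge0$ implies positive state dependence. For the probit, however, $\gfe$ need not be a lower bound on its size.

\subsection{Covariates}

\begin{proposition}\label{p:cov}
Let $P(Y_t=1\mid Y_{t-1},\alpha)=\Lambda(\alpha+\beta x_t+\gamma Y_{t-1})$, with $T=4$, $(x_1,\dots,x_4)=(-1,0,1,0)$, $Y_0=0$, and $\alpha=0$. Suppose that $\beta$, $\gamma$, and the individual effects are estimated jointly. Then $\gfe\to2\gamma$ as $\beta\to\infty$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:cov}]
Let $G_\beta(g)$ be the population FE criterion, maximized over the slope on $x_t$. It is concave in $g$. The event $\mathcal E=\{Y_1=0,Y_3=1\}$ fails with probability $O(e^{-\beta})$. On $\mathcal E$, the log-likelihood terms for $t=2,4$ have supremum $0$ over the intercept if $Y_2=Y_4$, and supremum $2\log\Lambda((Y_4-Y_2)g/2)$ otherwise. Dropping all other terms, which are nonpositive, gives
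\[
\limsup_{\beta\to\infty}G_\beta(g)\le G(g):=\Lambda(\gamma)\log\Lambda(g/2)+\Lambda(-\gamma)\log\Lambda(-g/2).
\]
For a matching lower bound, set the slope equal to $\beta$. On $\mathcal E$, use the intercept $-g/2$ if $Y_2\ne Y_4$, and $(2Y_2-1)\beta/2$ otherwise. Off $\mathcal E$, use the intercept $0$, which costs $O(\beta e^{-\beta})$ in expectation. Hence $G_\beta\to G$ pointwise. Since $G$ is uniquely maximized at $2\gamma$, concavity gives the claim.
\end{proof}

Here the covariate makes the lagged outcome effectively exogenous, and the static factor of two reappears.

\section{Summary and Discussions}

In the dynamic logit without time-varying covariates, the FE estimator understates state dependence at every panel length, whatever the individual effects and initial conditions. This holds for every $\gamma$ in binary choice, with the nearly sharp gap $\log\{T/(T-1)\}$. It holds for every $\gamma\ge0$ in multinomial choice. Under stationarity, the pooled estimand closes the bracket from above. Propositions \ref{p:link} and \ref{p:cov} show that the FE inequality cannot be extended to all links or to arbitrary covariates.

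Two questions remain open. For $J\ge3$ and $\gamma<0$, we prove only $\gfe<0$, and not $\gfe<\gamma$. In addition, our probit counterexample has a nonstationary initial condition, and we do not know whether Condition S restores the downward sign for that link.

\appendix
\section{Detailed Calculations for Section \ref{sec:binary}}\label{sec:appendix}

Throughout, we condition on $\alpha$ and take $Y_0=0$. We write $\Psi=e^\gamma$, and bars refer to the true $\gamma$. The FE score of a path is $d-\hat d=\hat c-c$. For a table fitted at $g=\log\Psi_*$, the equation $\hat a\hat d=\Psi_*\hat b\hat c$ reads
\begin{equation}\label{eq:fit}
(\Psi_*-1)\,\hat c(\hat c+Y_T)+T\hat c=z(s-Y_T).
\end{equation}

\subsection{Proof of Theorem \ref{t:binary} (ii)}

Set $\Psi_*=(1-1/T)\Psi$. By concavity, it suffices to show that the expected score at $\log\Psi_*$ is negative. Since $s\le T-1$ and $\bar b\bar c\ge1$ in a closed class, \eqref{eq:closed} gives $\bar a\bar d<\Psi_*\bar b\bar c$ there. By \eqref{eq:sign}, every closed class makes a strictly negative contribution.

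First, suppose that $\Psi_*\le1$. Then $(1-1/\Psi)^+\le1/T$. In an open class $\bar c\le T-2$, so \eqref{eq:open} gives
\[
\bar a\bar d\le\Psi\bar c(\bar c+1/T)\le\Psi_*\bar c(\bar c+1)=\Psi_*\bar b\bar c .
\]
Every open class thus makes a nonpositive contribution, and the claim follows.

Second, suppose that $\Psi_*>1$, and fix $s$ with $1\le s\le T-1$. A path with $s$ ones has probability
\[
e^{\alpha s}\,\Psi^{s-y_T-c}\,(1+e^\alpha)^{-(z+y_T)}(1+\Psi e^\alpha)^{-(s-y_T)} .
\]
Up to a common factor, this equals $\Psi^{-c}$ in the open class and $\lambda\Psi^{-c}$ in the closed class, where $\lambda=\Psi(1+e^\alpha)/(1+\Psi e^\alpha)>1$. Replacing $\lambda$ by $1$ strictly increases the weighted sum of the scores, because the closed class contributes negatively. It therefore suffices to prove that
\[
\hat\mu:=E[\hat c]\le\mu:=E[c],
\]
where $E$ now refers to the law proportional to $\Psi^{-c}$ on the union of the two classes.

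By \eqref{eq:counts}, this law has $P(c=k)\propto\binom zk\binom sk\Psi^{-k}$ and $P(Y_T=0\mid c=k)=k/s$. In particular, $\mu>0$ and $P(Y_T=0)=\mu/s$. Let $m=\min\{s,z\}$ and $W_x=1+\mu-\mu/x$. The ratios of consecutive probabilities and Lemma \ref{l:var} give, respectively,
\begin{equation}\label{eq:moments}
\Psi E[c^2]=E[(z-c)(s-c)]\qquad\text{and}\qquad E[c^2]\le\mu W_m .
\end{equation}
Consequently,
\begin{equation}\label{eq:true}
zs\le(\Psi-1)\mu W_m+T\mu .
\end{equation}

Let $\hat c_0$ and $\hat c_1$ be the values of $\hat c$ when $Y_T=0$ and $Y_T=1$. Put $D=\hat c_0-\hat c_1$ and $\delta=\max\{D(1-D),0\}$, so that $\delta\le\min\{1/4,\hat c_0\}$. Computing the variance of $\hat c$ and its covariance with $Y_T$ gives
\[
E[\hat c(\hat c+Y_T)]=\hat\mu\Big(\hat\mu+1-\frac\mu s\Big)-\frac\mu s\Big(1-\frac\mu s\Big)D(1-D).
\]
Suppose, for a contradiction, that $\hat\mu>\mu$. Taking expectations in \eqref{eq:fit} yields
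\[
(\Psi_*-1)\,\mu\,(W_s-\delta/s)+T\mu\le z(s-1)+z\mu/s .
\]
Bound $z(s-1)=(1-1/s)zs$ by \eqref{eq:true}, divide by $\mu$, and use $T-z=s$ to get
\[
(\Psi_*-1)(W_s-\delta/s)+1\le(1-1/s)(\Psi-1)W_m .
\]
Now $\Psi_*-1=(1-1/T)(\Psi-1)-1/T$ and $W_s-\delta/s\le1+\mu\le T$. Since $\Psi>1$, it follows that
\[
(1-1/T)(W_s-\delta/s)\le(1-1/s)W_m .
\]
Multiply by $s$, substitute $W_m=W_s-\mu(1/m-1/s)$, and use $W_s\ge1$. This gives
\begin{equation}\label{eq:key}
\frac zT+(s-1)\,\mu\Big(\frac1m-\frac1s\Big)\le\Big(1-\frac1T\Big)\delta<\frac14 .
\end{equation}
Hence $z<T/4$, which forces $T\ge5$, $s\ge4$, and $m=z$. By the arithmetic--geometric mean inequality, the left side of \eqref{eq:key} is at least
\[
2\sqrt{\mu\cdot\frac{s-1}{s}\cdot\frac{s-z}{T}}\ge\sqrt{3\mu/2}.
\]
Therefore $\mu<1/24$ and $\hat c_0\ge\delta\ge\sqrt{3\mu/2}>\mu$. On the other hand, $\mu<\hat c_0\le m$ and \eqref{eq:moments} imply
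\[
\Psi_*\hat c_0^2=(z-\hat c_0)(s-\hat c_0)\le(z-\mu)(s-\mu)\le E[(z-c)(s-c)]\le\Psi\mu(1+\mu).
\]
This gives $\hat c_0^2\le\frac54\cdot\frac{25}{24}\,\mu<\frac32\mu$, a contradiction. Hence $\hat\mu\le\mu$, as required. \qed

\subsection{Proof of Theorem \ref{t:binary} (iii)}

Fix $0<\xi<(T-2)/(T-1)$ and set $\Psi_*=\xi\Psi$. Let all units have $Y_0=0$ and the same effect $\alpha$, and let $\alpha\to\infty$. The path with $z=0$ has zero score, and the paths with $z\ge2$ have total probability $O(e^{-2\alpha})$.

Among the paths with $z=1$, the path $(0,0,1,\dots,1)$ has probability $e^{-\alpha}\{1+o(1)\}$ and score $\hat c_1$. Here $\hat c_1$ is the fitted value in \eqref{eq:fit} with $z=1$, $s=T-1$, and $Y_T=1$. Each of the other $T-1$ paths has probability $e^{-\alpha}\Psi^{-1}\{1+o(1)\}$ and score at least $-1$. Thus
\[
\liminf_{\alpha\to\infty}e^\alpha E[L'(\log\Psi_*;N)]\ge\hat c_1-\frac{T-1}{\Psi}.
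\]
As $\Psi\to\infty$, equation \eqref{eq:fit} gives $\Psi\hat c_1\to(T-2)/\xi>T-1$. Choosing first $\gamma$ and then $\alpha$ large makes the expected score positive, so that $\gfe>\gamma+\log\xi$. Letting $\xi\uparrow(T-2)/(T-1)$ completes the proof. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Abrevaya, J. (1997). The equivalence of two estimators of the fixed-effects logit model. \emph{Economics Letters}, 55:41--43.
\item Aguirregabiria, V., Gu, J., and Luo, Y. (2021). Sufficient statistics for unobserved heterogeneity in structural dynamic logit models. \emph{Journal of Econometrics}, 223:280--311.
\item Andersen, E. B. (1973). \emph{Conditional Inference and Models for Measuring}. Mentalhygiejnisk Forlag.
\item Bond, S. R. (2002). Dynamic panel data models: A guide to micro data methods and practice. \emph{Portuguese Economic Journal}, 1:141--162.
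\item Browning, M. and Carro, J. M. (2010). Heterogeneity in dynamic discrete choice models. \emph{Econometrics Journal}, 13:1--39.
\item Carro, J. M. (2007). Estimating dynamic panel data discrete choice models with fixed effects. \emph{Journal of Econometrics}, 140:503--528.
\item Chamberlain, G. (1985). Heterogeneity, omitted variable bias, and duration dependence. In \emph{Longitudinal Analysis of Labor Market Data}. Cambridge University Press.
\item Cox, D. R. (1958). The regression analysis of binary sequences. \emph{Journal of the Royal Statistical Society B}, 20:215--242.
\item Dano, K., Honor\'e, B. E., and Weidner, M. (2026). Dynamic panel multinomial logit models. arXiv:2610.17104.
\item Dhaene, G. and Jochmans, K. (2015). Split-panel jackknife estimation of fixed-effect models. \emph{Review of Economic Studies}, 82:991--1030.
\item Even, S. and Gillis, J. (1976). Derangements and Laguerre polynomials. \emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 79:135--143.
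\item Fern\'andez-Val, I. (2009). Fixed effects estimation of structural parameters and marginal effects in panel probit models. \emph{Journal of Econometrics}, 150:71--85.
\item Gessel, I. M. (1989). Generalized rook polynomials and orthogonal polynomials. In \emph{$q$-Series and Partitions}. Springer.
\item Hahn, J. and Kuersteiner, G. (2011). Bias reduction for dynamic nonlinear panel models with fixed effects. \emph{Econometric Theory}, 27:1152--1191.
\item Harkness, W. L. (1965). Properties of the extended hypergeometric distribution. \emph{Annals of Mathematical Statistics}, 36:938--945.
\item Heckman, J. J. (1981a). The incidental parameters problem and the problem of initial conditions in estimating a discrete time--discrete data stochastic process. In \emph{Structural Analysis of Discrete Data with Econometric Applications}. MIT Press.
\item Heckman, J. J. (1981b). Heterogeneity and state dependence. In \emph{Studies in Labor Markets}. University of Chicago Press.
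\item Honor\'e, B. E. and Weidner, M. (2025). Moment conditions for dynamic panel logit models with fixed effects. \emph{Review of Economic Studies}; arXiv:2005.05942.
\item Magnac, T. (2000). Subsidised training and youth employment: Distinguishing unobserved heterogeneity from state dependence in labour market histories. \emph{Economic Journal}, 110:805--837.
\item Mantel, N. and Hankey, B. F. (1975). The odds ratios of a $2\times2$ contingency table. \emph{American Statistician}, 29:143--145.
\item Miller, J. B. and Sanjurjo, A. (2018). Surprised by the hot hand fallacy? A truth in the law of small numbers. \emph{Econometrica}, 86:2019--2047.
\item Nickell, S. (1981). Biases in dynamic models with fixed effects. \emph{Econometrica}, 49:1417--1426.
\item Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th edition. American Mathematical Society.
\item Taylor, J. (2014). Counting words with Laguerre series. \emph{Electronic Journal of Combinatorics}, 21(2); arXiv:1306.6232.
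\end{list}

\end{document}
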